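\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{setting}{Setting (klt)}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
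\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\homg}{\widehat{\omega}}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\w}{\wedge}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\nmlz}{\mathrm{norm}}

\title[Coercivity in families and singular cscK metrics]
{Coercivity in families and singular cscK metrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan, T\^o and Trusiani showed that the coercivity threshold of the Mabuchi
functional is lower semi-continuous in $\BQ$-Gorenstein families of klt K\"ahler
varieties. They deduced that a smoothable variety with coercive Mabuchi functional
carries a singular cscK metric. We give a short proof of both results. Potentials
on nearby fibres are compared with a smooth potential of the central fibre that is
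constant near the singularities. This yields strong compactness in families
without solving or estimating any auxiliary Monge--Amp\`ere equation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a compact K\"ahler manifold with discrete automorphism group, a K\"ahler class
contains a constant scalar curvature K\"ahler (cscK) metric exactly when its
Mabuchi functional is coercive \cite{DR17,BDL20,CC21b}. Moduli problems lead one
to ask what becomes of this picture when the manifold degenerates to a singular
variety. For K\"ahler--Einstein metrics there is a well developed theory, both on
a fixed variety \cite{EGZ09,BBEGZ19} and in families \cite{DGG23,PTr23}.

For cscK metrics, Pan, T\^o and Trusiani \cite{PTT23} proved that coercivity
passes from a klt variety to its $\BQ$-Gorenstein deformations, and they used this
to construct singular cscK metrics on smoothable varieties. Existence has since
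been obtained without a smoothing: by Pan--T\^o \cite{PT24}, building on
Boucksom--Jonsson--Trusiani \cite{BJT24}, when there is a resolution of Fano type,
and by Y.~Liu \cite{Liu26a} on polarized klt varieties. These later arguments take
place on a resolution of one fixed variety, and do not address the nearby fibres
of a degeneration.

This article gives a shorter proof of the three main theorems of \cite{PTT23},
under the same hypotheses. No result of that paper is assumed.

\subsection*{Openness of coercivity}
A variety is a reduced and irreducible complex space. We work in the following
setting.

\begin{setting}
$\CX$ is a $\BQ$-Gorenstein variety of dimension $n+1$, and $\pi:\CX\to\BD$ is a
proper surjective holomorphic map whose schematic fibres $X_t$ are varieties. The
fibre $X_0$ is normal and klt. Finally, $\om$ is a hermitian metric on $\CX$ whose
restriction $\om_t$ to each $X_t$ is K\"ahler.
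\end{setting}

Let $\E_t$ and $\M_t$ be the Monge--Amp\`ere energy and the Mabuchi functional of
$(X_t,\om_t)$, and let $\CE^1_\nmlz(X_t,\om_t)$ be the set of finite energy
potentials with supremum $0$. The \emph{coercivity threshold} $\sigma_t$ is the
supremum of all $A\in\BR$ such that $\M_t+A\E_t$ is bounded below on this set. One
says that $\M_t$ is \emph{coercive} if $\sigma_t>0$.

\begin{bigthm}[Pan--T\^o--Trusiani]\label{A}
In Setting (klt), for every $A<\sigma_0$ there are $B,r>0$ such that
\[
  \M_t\ge A(-\E_t)-B\quad\text{on }\CE^1_\nmlz(X_t,\om_t),\quad\text{for all }|t|<r.
\]
In particular $t\mapsto\sigma_t$ is lower semi-continuous at $0$, and if $\M_0$ is
coercive, then so is $\M_t$ for all small $t$.
\end{bigthm}

Applying this to product families gives openness with respect to the class.

\begin{bigthm}[Pan--T\^o--Trusiani]\label{B}
On a compact klt K\"ahler variety, the coercivity threshold is a lower
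semi-continuous function on the K\"ahler cone.
\end{bigthm}

The difficult point in Theorem~\ref{A} is a compactness statement: if potentials
$u_k$ on $X_{t_k}$ have bounded entropy and converge weakly to $u$ on $X_0$, then
their energies converge. In \cite[\S\S2--3]{PTT23}, the Monge--Amp\`ere densities
are carried to $X_0$ by diffeomorphisms, regularized, and carried back. The
resulting equations are solved, with Laplacian estimates on a resolution of $\CX$.
Their solutions are then compared with $u_k$ by means of Orlicz norms and a
uniform Poincar\'e inequality.

We move a potential instead of a density. The limit $u$ can be approximated by a
smooth K\"ahler potential $v$ which is \emph{constant near $X_0^\sing$}. Such a $v$
extends to a K\"ahler potential on all nearby fibres, and its energies vary
continuously because they are fibre integrals of smooth forms. One application of
the entropy inequality shows that $u_k$ is close to $v$ in the $d_1$-distance of
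$X_{t_k}$. Compactness, convergence of the twisted energies and of the
Monge--Amp\`ere measures, and semi-continuity of the Mabuchi functional all follow
from this one estimate (Theorem~\ref{thm:compact}).

On a fixed variety, this use of entropy goes back to \cite[Thm.~2.17]{BBEGZ19};
see also \cite[\S2]{DL22}, and \cite[\S2]{BJT24} for varying classes on a fixed
manifold. The passage from compactness to Theorem~\ref{A} is the geodesic argument
of \cite[\S4.2]{PTT23}, in the spirit of \cite{DR17}. As there, it relies on the
convexity theorem of Berman--Berndtsson and Di Nezza--Lu.

\subsection*{CscK metrics on smoothable varieties}
A \emph{singular cscK metric} in $[\om_0]$ is a current $\om_0+\ddc\vph$, with
$\vph$ a bounded $\om_0$-psh function, which is a smooth cscK metric on
$X_0^\reg$. The modes of convergence used below are recalled in
Section~\ref{sec:families}.

\begin{bigthm}[Pan--T\^o--Trusiani]\label{C}
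In Setting (klt), assume that $X_t$ is smooth for $t\neq0$ and that $\M_0$ is
coercive. After shrinking $\BD$, the following hold.
\begin{enumerate}
\item For $t\ne0$, $\M_t$ is coercive and there is a cscK metric
$\om_t+\ddc\vph_t$ on $X_t$, with $\sup\vph_t=0$.
\item Every sequence $t_k\to0$ in $\BD\setminus\{0\}$ has a subsequence along which
$\vph_{t_k}$ converges strongly and smoothly to a function $\vph_0$ on $X_0$. The
current $\om_0+\ddc\vph_0$ is a singular cscK metric, and $\vph_0$ minimizes
$\M_0$ on $\CE^1(X_0,\om_0)$.
\end{enumerate}
\end{bigthm}

The limit in (ii) is taken along subsequences. This is also what the argument of
\cite[\S5.3]{PTT23} gives, although Theorem~5.2 there is worded for the whole
family. The whole family of metrics converges if the minimizer of $\M_0$ is unique
up to constants, which is proved neither there nor here.

Like \cite{PTT23}, we use Chen--Cheng's existence theorem and their interior
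estimate on the smooth fibres. The uniform $L^\infty$-estimate is obtained in
\cite{PTT23} by the method of Guo--Phong, after constructing reference metrics
with prescribed Ricci form and proving that they are uniformly positive. Here it
takes a few lines, from an envelope lemma already needed for Theorem~\ref{A}, and
no new reference metric appears. The use of envelopes comes from
\cite{DGL21,GL21}, and the test function from Liu's recent treatment of the
Chen--Cheng estimates on a fixed manifold \cite{Liu26b}. The integral Laplacian
estimate is that of \cite[\S5.2]{PTT23}, with the computation shortened.

\subsection*{Organization of the article}
\begin{itemize}
\item Section~\ref{sec:prelim} states what we use on a fixed variety and
constructs the test potentials.
\item Section~\ref{sec:families} proves weak compactness and uniform integrability
in families.
\item Section~\ref{sec:entropy} contains the compactness theorem.
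\item Section~\ref{sec:open} proves Theorems~\ref{A} and~\ref{B}, and
Section~\ref{sec:smoothable} proves Theorem~\ref{C}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section $(X,\om)$ is a compact klt K\"ahler variety of dimension $n$. We
write $\ddc=\frac{i}{2\pi}\partial\bar\partial$, $V=\int_X\om^n$,
$\om_u=\om+\ddc u$ and $\MA(u)=V^{-1}\om_u^n$.

Fix a log resolution $Y\to X$, obtained by blow-ups, which is an isomorphism over
$X^\reg$ and has principal Jacobian ideal. Let $D=\bigcup D_i$ be the preimage of
$X^\sing$. We identify forms and $\om$-psh functions on $X$ with their pull-backs
to $Y$. There are a K\"ahler form $\om_Y$ and an $\om$-psh function $\rho\le0$,
smooth off $D$ and tending to $-\infty$ along $D$, such that $\om_\rho\ge\om_Y$.

\subsection{Finite energy potentials}
For a bounded $\om$-psh function $u$ and a smooth closed real $(1,1)$-form $\eta$,
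set
\[
 \E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int u\,\om_u^j\w\om^{n-j},\qquad
 \E_\eta(u)=\frac1{nV}\sum_{j=0}^{n-1}\int u\,\eta\w\om_u^j\w\om^{n-1-j}.
\]
The space $\CE^1=\CE^1(X,\om)$ consists of the $\om$-psh functions $u$ for which
$\E(u):=\lim_{l\to\infty}\E(\max(u,-l))$ is finite. It carries the Darvas distance
$d_1$. Monotone convergence to an element of $\CE^1$ implies $d_1$-convergence.
The latter implies $L^1$-convergence, which implies convergence of the suprema.

We use the following standard estimates \cite{BBGZ13,DDL18}, which are collected
in \cite[\S1.2]{BJT24}. Let $\kappa=2^{-n}$, and let $u,v,w_1,\dots,w_n\in\CE^1$
lie within $d_1$-distance $R$ of $0$. Then
\begin{gather}
 \E(u)-\E(v)\le\int(u-v)\MA(v),\label{eq:concave}\\
 |\E(u)-\E(v)|\le d_1(u,v),\quad\text{with equality if }u\le v,\label{eq:lip}\\
 C_n^{-1}d_1(u,v)\le\int|u-v|\,\big(\MA(u)+\MA(v)\big)\le C_n\,d_1(u,v),\label{eq:d1}\\
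 V^{-1}\int|u-v|\,\om_{w_1}\w\dots\w\om_{w_n}\le C_n\,d_1(u,v)^\kappa R^{1-\kappa}.
 \label{eq:holder}
\end{gather}
The constant $C_n$ depends only on $n$, so it is the same on all fibres of a
family.

Integration by parts gives
$\E_\eta(u)-\E_\eta(v)=\frac1{nV}\sum_j\int(u-v)\,\eta\w\om_u^j\w\om_v^{n-1-j}$.
Hence, if $-a\om\le\eta\le a\om$, then $\E_\eta$ extends continuously to $\CE^1$
and
\begin{equation}\label{eq:twisted}
 |\E_\eta(u)-\E_\eta(v)|\le aC_n\,d_1(u,v)^\kappa R^{1-\kappa},\qquad
 |\E_\eta(u)|\le aC_n\,d_1(u,0).
\end{equation}
For a smooth function $\chi$, integration by parts also gives
\begin{equation}\label{eq:ibp}
 \int\chi\,\big(\MA(u)-\MA(0)\big)=n\,\E_{\ddc\chi}(u).
\end{equation}

\subsection{Test potentials}
A \emph{test potential} is a smooth function $v$ on $X$ which is equal to a
constant near $X^\sing$ and satisfies $\om_v>0$ on $X^\reg$.

\begin{lem}\label{lem:dense}
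Every $u\in\CE^1$ is a $d_1$-limit of test potentials with the same supremum as
$u$.
\end{lem}

\begin{proof}
The suprema can be adjusted at the end by adding constants. Truncating $u$ and
adding a constant, we may assume that $u\ge1$. Let $\chi:\BR\to\BR$ be smooth and
convex, constant on $(-\infty,0]$, with $\chi(s)=s$ for $s\ge1$. Thus
$0\le\chi'\le1$.

Fix $\vep\in(0,1)$. The form $\om+\vep\om_Y$ is K\"ahler on $Y$, so $u$ is the
decreasing limit of smooth $(\om+\vep\om_Y)$-psh functions $u_j$ \cite{BK07}. The
function $w_j=(1-\vep)u_j+\vep\rho$ tends to $-\infty$ along $D$ and satisfies
$\om_{w_j}\ge\vep^2\om_Y$. Therefore $\chi(w_j)$ is constant near $D$, and on
$X^\reg$
\[
 \om+\ddc\chi(w_j)\ge\big(1-\chi'(w_j)\big)\,\om+\chi'(w_j)\,\om_{w_j}>0.
\]
So $\chi(w_j)$ is a test potential. As $j\to\infty$ it decreases to
$\chi((1-\vep)u+\vep\rho)$. As $\vep\searrow0$, this function increases to
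$\chi(u)=u$ off $D$.
\end{proof}

\subsection{Entropy and envelopes}
The entropy of a probability measure $\nu$ relative to another one $\mu$ is
$\Ent_\mu(\nu)=\int\log(d\nu/d\mu)\,d\nu\ge0$ if $\nu\ll\mu$, and $+\infty$
otherwise. For every bounded Borel function $f$,
\begin{equation}\label{eq:gibbs}
 \int f\,d\nu-\log\int e^f d\mu\le\Ent_\mu(\nu),
\end{equation}
and $\Ent_\mu(\nu)$ is the supremum of the left-hand side over continuous $f$
\cite[Prop.~2.10]{BBEGZ19}.

From now on $\mu$ is an \emph{adapted} probability measure on $X$. This means that
locally $\mu=e^{-\phi}|\Omega|^{2/m}$, where $\Omega$ generates $mK_X$ and $\phi$
is smooth. Its Ricci form $\Theta=\ddc\phi$ is smooth on $X$. We set
$\HH(u)=\Ent_\mu(\MA(u))$. Let $\alpha\in(0,1]$ and $K$ be constants such that
\begin{equation}\label{eq:skoda}
 \int e^{-\alpha(u-\sup u)}d\mu\le K\quad\text{for all }u\in\PSH(X,\om).
\end{equation}
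If $u$ is bounded and $\sup u=0$, then \eqref{eq:lip}, \eqref{eq:concave} and
\eqref{eq:gibbs} with $f=-\alpha u$ give
\begin{equation}\label{eq:energy}
 d_1(u,0)=-\E(u)\le\int(-u)\MA(u)\le\alpha^{-1}\big(\HH(u)+\log K\big).
\end{equation}

For a bounded probability density $f$, the equation $\MA(u)=f\mu$ has a bounded
$\om$-psh solution \cite{EGZ09}. \emph{Ko{\l}odziej's estimate}, in the form of
\cite[Thm.~A]{DGG23}, bounds its oscillation in terms of $n$, $\alpha$, $K$ and
$\|f\|_{L^2(\mu)}$. Two functions of $\CE^1$ with the same Monge--Amp\`ere measure
differ by a constant \cite[Thm.~A]{BEGZ10}.

For a bounded upper semi-continuous function $h$, let $P(h)$ be the largest
$\om$-psh function below $h$. We need three standard facts, for which see
\cite[\S\S1--2]{DL22}.
\begin{itemize}
\item[(P1)] If $h$ is quasi-continuous, then $\MA(P(h))$ is carried by
$\{P(h)=h\}$ \cite{GLZ19}.
\item[(P2)] If $v\le u$ are bounded and $\om$-psh, then
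$\one_{\{v=u\}}\MA(v)\le\MA(u)$.
\item[(P3)] If $X$ and $h$ are smooth, then $\om_h\ge0$ on $\{P(h)=h\}$, and
$\om_{P(h)}^n=\one_{\{P(h)=h\}}\,\om_h^n$ \cite{Ber19}.
\end{itemize}
The next lemma is a simple form of an argument of Di Nezza--Guedj--Lu
\cite{DGL21}.

\begin{lem}\label{lem:envelope}
Let $h\le0$ be bounded and upper semi-continuous, and put $w=P(h)$. If
$\MA(w)\le\one_{\{w=h\}}\,\nu$ for a finite positive measure $\nu$, then
\[
 \sup w\ge\int h\,d\nu\qquad\text{and}\qquad
 \int e^{-\alpha h}d\mu\le K\exp\Big(-\alpha\int h\,d\nu\Big).
\]
In particular, for every bounded $\om$-psh function $u\le0$ and every
$\lambda\ge1$,
\begin{equation}\label{eq:MT}
 \int e^{-\alpha\lambda u}d\mu\le K\exp\Big(\alpha\lambda^{n+1}\int(-u)\MA(u)\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $\sup w\ge\int w\MA(w)=\int h\MA(w)\ge\int h\,d\nu$. The second inequality
follows from $h\ge w$ and \eqref{eq:skoda}. Now take $h=\lambda u$. The function
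$w/\lambda\le u$ is $\om$-psh and $\om_w\le\lambda\om_{w/\lambda}$. By (P1) and
(P2), the hypothesis holds with $\nu=\lambda^n\MA(u)$.
\end{proof}

\subsection{The Mabuchi functional}
The Mabuchi functional is the translation invariant functional on $\CE^1$ given by
\begin{equation}\label{eq:M}
 \M=\HH+\bar s\,\E-n\E_\Theta,\qquad\bar s=\frac nV\int\Theta\w\om^{n-1}.
\end{equation}
We check that the reference measure does not matter, following
\cite[\S4.1]{PTT23}. Let $s_i$ be a section cutting out $D_i$, measured with a
smooth metric of curvature $\theta_i$. Consider a probability measure
$\nu=e^\chi\prod|s_i|^{2b_i}\om_Y^n$, with $\chi$ smooth and $b_i>-1$. Its Ricci
form on $Y\setminus D$ extends to the smooth form
$\Ric(\nu)=\Ric(\om_Y)-\ddc\chi+\sum b_i\theta_i$ on $Y$. On bounded potentials,
define $\M^\nu$ by \eqref{eq:M} with $(\nu,\Ric(\nu))$ in place of $(\mu,\Theta)$.

\begin{lem}\label{lem:reference}
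Up to an additive constant, $\M^\nu$ does not depend on $\nu$.
\end{lem}

\begin{proof}
The image of $D_i$ in $X$ has dimension at most $n-2$. Hence
$\int\theta_i\w\om^{n-1}=\int_{D_i}\om^{n-1}=0$, and $\bar s$ does not depend on
$\nu$. For bounded $u$, the Lelong--Poincar\'e formula and integration by parts
give
\[
 \int\log|s_i|^2\,\big(\MA(u)-\MA(0)\big)
 =\frac1V\sum_{j=0}^{n-1}\int_{D_i}u\,\om_u^j\w\om^{n-1-j}-n\E_{\theta_i}(u).
\]
The sum vanishes, since each positive measure in it has mass
$\int_{D_i}\om^{n-1}=0$. Together with \eqref{eq:ibp}, this shows that for two such
measures $\nu,\nu'$ the function
$u\mapsto\int\log(\nu'/\nu)\MA(u)-n\E_{\Ric(\nu)-\Ric(\nu')}(u)$ is constant. It
remains to note that
$\Ent_\nu(\MA(u))=\Ent_{\nu'}(\MA(u))+\int\log(\nu'/\nu)\MA(u)$.
\end{proof}

The choice $\nu=\mu$ gives $\M$. The choice $\nu=\om^n/V$ gives the functional of
\cite{PTT23}, which is therefore $\M-\M(0)$, and is extended to $\CE^1$ by this
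same formula.

Finally take $\nu$ proportional to $\om_Y^n$. Di Nezza and Lu
\cite[Thm.~4.2]{DL22}, extending \cite{BB17} to big and nef classes, show that
this $\M^\nu$ is convex along the weak geodesic $(u_s)_{s\in[0,1]}$ joining two
bounded $\om$-psh functions of finite entropy. So $\M$ is convex too. Recall that
$\E$ is affine along $(u_s)$. If $u_0=0$ and $u_1=u\le0$, then the constant path
$u$ is a subgeodesic, and we obtain
\begin{equation}\label{eq:geodesic}
 u\le u_s\le0,\qquad\E(u_s)=s\E(u),\qquad\M(u_s)\le(1-s)\M(0)+s\M(u).
\end{equation}

\section{Pluripotential theory in families}\label{sec:families}

We now work in Setting (klt) and shrink $\BD$ whenever needed. In particular we
may assume that $\CX$ and all fibres are normal. Constants denoted by $C$ do not
depend on $t$. Given a sequence $t_k\to0$, we use the index $k$ in place of $t_k$.

Let $\CZ=\bigcup_tX_t^\sing$ be the singular locus of $\pi$. Each point of
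$X_0^\reg$ lies in a \emph{product chart} $U\times\BD_r\subset\CX\setminus\CZ$, in
which $\pi$ is the second projection. Functions $h_k$ on $X_k$ converge to a
function $h$ on $X_0$ \emph{in measure}, \emph{weakly} or \emph{smoothly} if, in
all product charts, $h_k(\cdot,t_k)\to h(\cdot,0)$ locally in measure, in
$L^1_{\rm loc}$ or in $C^\infty_{\rm loc}$ respectively. It suffices to check this
on one covering of $X_0^\reg$, since the fibrewise transition maps depend smoothly
on $t$. Finite energy potentials $u_k$ converge \emph{strongly} to
$u\in\CE^1(X_0,\om_0)$ if they converge weakly and $\E_k(u_k)\to\E_0(u)$. The last
three notions are those of \cite{PTr23,PTT23}.

We shall use the \emph{continuity of fibre integrals} \cite[\S3.3]{Kin71}: for a
continuous $(n,n)$-form $\gamma$ on $\CX$, the function $t\mapsto\int_{X_t}\gamma$
is continuous. In particular the volume $V_t$ is continuous.

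\subsection{Adapted measures}
A smooth metric on the line bundle $mK_\CX$ defines an adapted measure $\mu_\CX$,
whose Ricci form $\Theta$ is smooth on $\CX$. Off $\CZ$, write
$\mu_\CX=\mu_t\w i\,d\pi\w d\bar\pi$ along $X_t$. By adjunction, $\mu_t$ is an
adapted measure on $X_t$ with Ricci form $\Theta|_{X_t}$; it is not yet
normalized. The following is the klt version of \cite[Lem.~4.4]{DGG23}.

\begin{lem}\label{lem:density}
There are $q>1$ and $C$ such that, for small $t$ and every Borel function $h\ge0$
on $X_t$,
\[
 C^{-1}\int h\,\om_t^n\le\int h\,d\mu_t\le C\Big(\int h^q\,\om_t^n\Big)^{1/q}.
\]
In particular $\mu_t$ has finite mass, which means that $X_t$ is klt.
\end{lem}

\begin{proof}
Put $g=\om_t^n/\mu_t$. By H\"older's inequality, it suffices to show that $g\le C$
and $\int g^{-\vep}d\mu_t\le C$ near each point $x\in X_0$, for some $\vep>0$.
Embed $(\CX,x)$ in $\BC^N$ and let $\Omega$ generate $mK_\CX$. For $|I|=n$ we have
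$(dz_I\w d\pi)^{\otimes m}=f_I\,\Omega$, where the $f_I$ are holomorphic by
normality and have no common zero off $\CZ$. The function $g$ is comparable to
$\sum|f_I|^{2/m}$, so it is bounded.

Take a log resolution of $(\CX,X_0)$ and of the ideal $(f_I)$ which is an
isomorphism off $\CZ$. Cover the preimage of $x$ by finitely many polydiscs with
coordinates $y_0,\dots,y_n$, in which $\pi=\prod y_i^{b_i}$ and the measure
$g^{-\vep}|\pi|^{-2}\mu_\CX$ has density comparable to $\prod|y_i|^{2a_i}$. Since
$X_0$ is klt, inversion of adjunction \cite[Thm.~4.9]{Kol13} says that $(\CX,X_0)$
is plt near $X_0$. So for small $\vep$ all $a_i$ exceed $-1$, except that $a_i=-1$
along the strict transform of $X_0$. We can therefore number the coordinates so
that $b_0\ge1$, $a_0\ge-1$, and $a_i>-1$ for $i\ge1$.

We have $d\pi/\pi=\sum b_i\,dy_i/y_i$. Hence, on a fibre with $t\ne0$,
\[
 g^{-\vep}\mu_t\le C\,|y_0|^{2a_0+2}\prod_{i\ge1}|y_i|^{2a_i}\,
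 |dy_1\w\dots\w dy_n|^2 .
\]
The map $(y_1,\dots,y_n)$ is at most $b_0$-to-one on this fibre, so the integral is
bounded independently of $t$. The case $t=0$ follows by exhausting $X_0^\reg$ with
compact sets.
\end{proof}

\begin{lem}\label{lem:vitali}
If $h_k\to h$ in measure and $\int h_k^2\,d\mu_k$ is bounded, then
$\int h_k\,d\mu_k\to\int h\,d\mu_0$.
\end{lem}

\begin{proof}
By Fatou's lemma, $h\in L^2(\mu_0)$. Let $0\le\chi\le1$ be continuous with compact
support in $\CX\setminus\CZ$. Vitali's theorem, applied in finitely many product
charts, gives $\int\chi h_k\,d\mu_k\to\int\chi h\,d\mu_0$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:density},
\[
 \int(1-\chi)|h_k|\,d\mu_k\le C\Big(\int(1-\chi)\,\om_k^n\Big)^{1/(2q)}
 \longrightarrow C\Big(\int(1-\chi)\,\om_0^n\Big)^{1/(2q)}.
\]
Now let $\chi$ increase to $1$ on $\CX\setminus\CZ$.
\end{proof}

In particular the mass of $\mu_t$ is continuous at $0$. From now on \emph{we
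normalize each $\mu_t$ to have mass one}; both lemmas remain true. We fix $a>0$
with $-a\om\le\Theta\le a\om$. The constant $\bar s_t$ is continuous in $t$. By
Lemma~\ref{lem:density} and \eqref{eq:twisted}, there is a constant $C_0$ such
that
\begin{equation}\label{eq:rough}
 0\le\M_t(0)\le C_0,\qquad\text{and}\qquad
 \M_t\ge\HH_t+C_0\E_t\quad\text{on }\CE^1_\nmlz(X_t,\om_t).
\end{equation}
By the first bound, replacing $\M_t$ with $\M_t-\M_t(0)$ does not affect our
theorems.

\subsection{Weak compactness and uniform integrability}
The next result is known from \cite{DGG23,Ou22,Pan23,PTr23}, where the general
case relies on heat kernel estimates. The maximum principle gives a direct proof.

\begin{prop}\label{prop:weak}
\leavevmode
\begin{enumerate}
\item If $t_k\to0$, $u_k\in\PSH(X_k,\om_k)$ and $\sup u_k=0$, then a subsequence
converges weakly to some $u\in\PSH(X_0,\om_0)$ with $u\le0$.
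\item Inequality \eqref{eq:skoda} holds on $(X_t,\om_t,\mu_t)$ for all small $t$,
with $\alpha$ and $K$ independent of $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $x\in X_0$, embed a neighbourhood of $x$ in $\CX$ as a closed subvariety of
the unit ball of $\BC^N$, with $x=0$ and $\om\le c\,\ddc|z|^2$. There
$\phi_k=u_k+c(|z|^2-1)$ is psh on $X_k$, and $\phi_k\le u_k\le0$.

(i) Pass to a subsequence which, in each chart of a countable covering of
$X_0^\reg$, either converges in $L^1_{\rm loc}$ or tends to $-\infty$ locally
uniformly. Since $X_0^\reg$ is connected, the same alternative holds in all charts.
In the first case the limit extends to $X_0$ by normality, and we are done.

To exclude the second case, choose $x_k\in X_k$ with $u_k(x_k)=0$. We may assume
that $x_k\to x\in X_0$, and we use the embedding at $x$. Since
$\dim X_0^\sing\le n-1$, for a generic linear map $\ell:\BC^N\to\BC^{n-1}$ and a
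small $\delta>0$ the set $\{\ell=0,\ |z|=\delta\}$ misses $X_0^\sing$. The analytic
set $X_k\cap\{\ell=\ell(x_k)\}$ has no isolated points. By the maximum principle it
contains a point $y_k$ with $|y_k|=\delta$ and
\[
 u_k(y_k)\ge\phi_k(y_k)\ge\phi_k(x_k)\ge-c.
\]
Every limit point of $(y_k)$ lies in $X_0^\reg$, so the second case is impossible.

(ii) By Lemma~\ref{lem:density}, we may replace $\mu_t$ by $\om_t^n$. If the claim
fails, there is a sequence as in (i) with $\int e^{-u_k/k}\om_k^n\to\infty$, and we
may assume that it converges weakly. As $X_0$ is compact, it suffices to bound
$\int e^{-\alpha u_k}\om_k^n$ near a given point $x\in X_0$, for some $\alpha>0$
and all large $k$.

Choose generic linear coordinates at $x$. For each $I$ with $|I|=n$, the map
$(z_I,\pi)$ is then finite and proper from a neighbourhood $U_I$ of $x$ onto a
product $B_I\times\BD_r$, where $B_I\subset\BC^n$ is a ball centred at $0$. It is
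unramified over some smaller product $B'\times\BD_{r'}$, where $B'\subset B_I$ is
a ball, and its $d$ sheets there are product charts. So for large $k$, the map
$z_I:U_I\cap X_k\to B_I$ is a branched covering of degree $d$.

Let $\Phi_k$ be the sum of $\phi_k$ over its fibres. This is a negative psh
function on $B_I$, and $u_k\ge\Phi_k\circ z_I$ almost everywhere. The sequence
$(\Phi_k)$ converges in $L^1_{\rm loc}(B')$, so it is relatively compact in
$L^1_{\rm loc}(B_I)$. Skoda's uniform integrability theorem in $\BC^n$ (see
\cite{GZ17}) gives $\alpha>0$ such that
\[
 \int_{X_k\cap U_I\cap z_I^{-1}(\frac12B_I)}e^{-\alpha u_k}\,|dz_I|^2
 \le d\int_{\frac12B_I}e^{-\alpha\Phi_k}\,|dz_I|^2\le C.
\]
This concludes the proof, since $\om_k^n\le C\sum_I|dz_I|^2$ near $x$.
\end{proof}

\section{Bounded entropy in families}\label{sec:entropy}

\subsection{Strong compactness}
The following theorem is the main step.

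\begin{thm}\label{thm:compact}
Let $t_k\to0$. For each $k$, let $u_k$ be a bounded $\om_k$-psh function with
$\sup u_k=0$ and $\HH_k(u_k)\le\Lambda$, where $\Lambda$ does not depend on $k$.
Then a subsequence converges strongly to some $u\in\CE^1(X_0,\om_0)$. Along this
subsequence:
\begin{enumerate}
\item $\E_{k,\eta}(u_k)\to\E_{0,\eta}(u)$ for every smooth closed real
$(1,1)$-form $\eta$ on $\CX$;
\item $\MA_k(u_k)\to\MA_0(u)$ weakly as measures on $\CX$;
\item $\M_0(u)\le\liminf\M_k(u_k)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:weak}, we may assume that $u_k\to u\le0$ weakly. By
\eqref{eq:energy} and \eqref{eq:MT}, there are constants $R$ and $C_\gamma$ such
that
\begin{equation}\label{eq:bounds}
 d_1(u_k,0)=-\E_k(u_k)\le R,\qquad
 \int e^{-\gamma u_k}d\mu_k\le C_\gamma\quad\text{for every }\gamma>0.
\end{equation}
By Fatou's lemma, the second bound also holds for $u$.

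\smallskip\noindent\textbf{Step 1: extending a test potential.}
Let $v$ be a test potential on $X_0$. Up to a constant, it has compact support in
the submanifold $X_0^\reg$ of $\CX\setminus\CZ$. So it extends to a smooth function
on $\CX$, still denoted by $v$, which is constant outside a compact subset of
$\CX\setminus\CZ$. Positivity on a compact set is an open condition, so $v$ is a
test potential on $X_k$ for large $k$. By continuity of fibre integrals,
\begin{equation}\label{eq:test}
 \E_k(v)\to\E_0(v),\qquad\E_{k,\eta}(v)\to\E_{0,\eta}(v).
\end{equation}
The densities $\MA_k(v)/\mu_k$ are uniformly bounded and converge smoothly. By
\eqref{eq:bounds} and Lemma~\ref{lem:vitali}, the integrals
\begin{equation}\label{eq:three}
 \int(u_k-v)\MA_k(v),\qquad\int|u_k-v|\MA_k(v),\qquad\int e^{\gamma|u_k-v|}d\mu_k
\end{equation}
converge to the corresponding integrals on $X_0$, with $u$ in place of $u_k$.

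\smallskip\noindent\textbf{Step 2: the limit has finite energy.}
Put $u^l=\max(u,-l)$. Letting $k\to\infty$ in \eqref{eq:concave}, and then using
$u\le u^l$, \eqref{eq:lip} and \eqref{eq:d1}, we get
\[
 -R\le\E_0(v)+\int(u-v)\MA_0(v)\le\E_0(u^l)+(1+C_n)\,d_1(u^l,v)
\]
for every test potential $v$. By Lemma~\ref{lem:dense}, $\E_0(u^l)\ge-R$ for all
$l$. Thus $u\in\CE^1(X_0,\om_0)$.

\smallskip\noindent\textbf{Step 3: the main estimate.}
By Lemma~\ref{lem:dense}, there are test potentials $v_j\le0$ on $X_0$ with
$d_1(v_j,u)\to0$. On $X_k$, apply \eqref{eq:d1}, and then \eqref{eq:gibbs} with
$f=\gamma|u_k-v_j|$. This gives
\[
 C_n^{-1}d_1(u_k,v_j)\le\int|u_k-v_j|\MA_k(v_j)
 +\frac1\gamma\Big(\Lambda+\log\int e^{\gamma|u_k-v_j|}d\mu_k\Big).
\]
By \eqref{eq:three}, and by \eqref{eq:d1} on $X_0$,
\[
 C_n^{-1}\limsup_{k\to\infty}d_1(u_k,v_j)\le C_n\,d_1(u,v_j)
 +\frac1\gamma\Big(\Lambda+\log\int e^{\gamma|u-v_j|}d\mu_0\Big).
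\]
The integrals $\int(-v_j)\MA_0(v_j)\le C_n\,d_1(v_j,0)$ are bounded. So by
\eqref{eq:MT}, the functions $e^{\gamma|u-v_j|}\le e^{-\gamma u}+e^{-\gamma v_j}$
are bounded in $L^2(\mu_0)$. They tend to $1$ in measure, so their integrals tend
to $1$. Letting $j\to\infty$ and then $\gamma\to\infty$, we obtain
\begin{equation}\label{eq:key}
 \lim_{j\to\infty}\ \limsup_{k\to\infty}\ d_1(u_k,v_j)=0.
\end{equation}

\smallskip\noindent\textbf{Step 4: conclusion.}
For $j$ large and then $k$ large, $v_j$ lies within distance $R+1$ of $0$, both on
$X_k$ and on $X_0$. By \eqref{eq:twisted},
\[
 |\E_{k,\eta}(u_k)-\E_{0,\eta}(u)|\le C\,d_1(u_k,v_j)^\kappa
 +|\E_{k,\eta}(v_j)-\E_{0,\eta}(v_j)|+C\,d_1(v_j,u)^\kappa,
\]
with $C$ independent of $j$ and $k$. Now \eqref{eq:test} and \eqref{eq:key} give
(i). The same argument with \eqref{eq:lip} gives $\E_k(u_k)\to\E_0(u)$. Assertion
(ii) follows from \eqref{eq:ibp} and from (i) with $\eta=\ddc\chi$, for $\chi$
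smooth on $\CX$. Finally, for $f$ continuous on $\CX$, (ii) and \eqref{eq:gibbs}
give
\[
 \int f\MA_0(u)-\log\int e^fd\mu_0
 =\lim_k\Big(\int f\MA_k(u_k)-\log\int e^fd\mu_k\Big)\le\liminf_k\HH_k(u_k).
\]
Taking the supremum over $f$ yields $\HH_0(u)\le\liminf\HH_k(u_k)$. The other two
terms of $\M_k(u_k)$ converge, which proves (iii).
\end{proof}

\subsection{Approximation from nearby fibres}

\begin{prop}\label{prop:recovery}
Let $t_k\to0$, and let $u\in\CE^1(X_0,\om_0)$ have finite entropy. After passing to
a subsequence, there are bounded $u_k\in\CE^1_\nmlz(X_k,\om_k)$ which converge
strongly to $u+c$ for some constant $c$, and satisfy $\M_k(u_k)\to\M_0(u)$.
\end{prop}

\begin{proof}
Write $\MA_0(u)=f\mu_0$. Truncate $f$ between $1/j$ and $j$, approximate the result
almost everywhere by continuous functions with the same bounds, and extend these to
$\CX$. By dominated convergence, we obtain positive continuous functions $f_j$ on
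$\CX$ such that $f_j\to f$ and $f_j\log f_j\to f\log f$ in $L^1(\mu_0)$.

By Lemma~\ref{lem:vitali}, $\mu_k\to\mu_0$ weakly. Hence, if $j(k)\to\infty$ slowly
enough, the probability measures $\nu_k$ proportional to $f_{j(k)}\mu_k$ satisfy
$\nu_k\to\MA_0(u)$ weakly and $\Ent_{\mu_k}(\nu_k)\to\HH_0(u)$. Let $u_k$ be the
bounded solution of $\MA_k(u_k)=\nu_k$ with $\sup u_k=0$, and apply
Theorem~\ref{thm:compact}. By (ii), the limit has Monge--Amp\`ere measure
$\MA_0(u)$, so it is of the form $u+c$. All three terms of $\M_k(u_k)$ converge to
those of $\M_0(u+c)=\M_0(u)$.
\end{proof}

\section{Openness of coercivity}\label{sec:open}

\subsection{Proof of Theorem~\ref{A}}
Fix $A<A_0<\sigma_0$, and choose $B_0$ such that $\M_0\ge A_0(-\E_0)-B_0$ on
$\CE^1_\nmlz(X_0,\om_0)$. If the theorem fails, there are $t_k\to0$ and
$u_k\in\CE^1_\nmlz(X_k,\om_k)$ with
\[
 \M_k(u_k)<A\,e_k-k,\qquad\text{where }e_k=-\E_k(u_k).
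\]
We may assume that each $u_k$ is bounded. To see this, apply
Proposition~\ref{prop:recovery} to the product family $X_k\times\BD$; the constant
$c$ is then $0$, because suprema converge on a fixed variety. By \eqref{eq:rough}
we have $(A+C_0)e_k>k$, so $e_k\to\infty$.

Fix $L>0$. For large $k$, let $w_k$ be the point at time $s=L/e_k$ on the weak
geodesic from $0$ to $u_k$. By \eqref{eq:geodesic} and \eqref{eq:rough}, $w_k$ is
bounded and
\[
 \sup w_k=0,\qquad\E_k(w_k)=-L,\qquad\M_k(w_k)\le C_0+AL.
\]
By \eqref{eq:rough} again, $\HH_k(w_k)$ is bounded. Theorem~\ref{thm:compact} gives
a limit $w\le0$ with $\E_0(w)=-L$ and $\M_0(w)\le C_0+AL$. By Fatou's lemma
$\int e^{-\alpha w}d\mu_0\le K$, so $\sup w\ge-\alpha^{-1}\log K$. Therefore
\[
 C_0+AL\ge\M_0(w-\sup w)\ge A_0(L+\sup w)-B_0
 \ge A_0L-|A_0|\,\alpha^{-1}\log K-B_0.
\]
None of the constants depends on $L$. Since $A<A_0$, this is a contradiction for
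large $L$.\qed

\subsection{Proof of Theorem~\ref{B}}
The K\"ahler cone of $X$ is an open subset of a finite-dimensional vector space.
Represent the classes near a given one by a smooth family of K\"ahler forms
$\om_y$, with $y$ near $0$ in $\BR^d$. Let $A$ be smaller than the threshold of
$\om_0$. We claim that there is $B$ such that $\M_{\om_y}\ge A(-\E_{\om_y})-B$ on
$\CE^1_\nmlz(X,\om_y)$ for all small $y$.

If not, the inequality with $B=k$ fails at some $y_k$ with $|y_k|\le e^{-k}$. A sum
of bump functions with disjoint supports gives a smooth map $y:\BD\to\BR^d$ with
$y(0)=0$ and $y(1/k)=y_k$ for large $k$. Near $t=0$, the family $X\times\BD$ with
the hermitian form $\om_{y(t)}+i\,dt\w d\bar t$ is in Setting (klt). This
contradicts Theorem~\ref{A}.\qed

\section{The smoothable case}\label{sec:smoothable}

Assume the hypotheses of Theorem~\ref{C}. By Theorem~\ref{A}, there are $A,B>0$
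such that $\M_t\ge A(-\E_t)-B$ on $\CE^1_\nmlz(X_t,\om_t)$ for all small $t$. On a
compact K\"ahler manifold, coercivity implies the existence of a cscK metric
\cite{CC21b}, and cscK potentials minimize the Mabuchi functional on $\CE^1$
\cite{BB17,BDL17}. This proves Theorem~\ref{C}\,(i).

Since $\M_t(\vph_t)\le\M_t(0)\le C_0$, we have $-\E_t(\vph_t)\le C$. Then
\eqref{eq:rough} and \eqref{eq:energy} give
\begin{equation}\label{eq:entropybound}
 \HH_t(\vph_t)+\int(-\vph_t)\MA_t(\vph_t)\le C.
\end{equation}

In the next two subsections we work on a smooth fibre and drop the index $t$. Put
$\homg=\om_\vph$. Traces and inner products are taken with respect to $\homg$, and
$\Delta=\tr\ddc$. Define $F$ by $\MA(\vph)=e^F\mu$, and let $T=\tr\om$. Then
$\Ric(\homg)=\Theta-\ddc F$, and the cscK equation reads
$\Delta F=\tr\Theta-\bar s$. Hence
\begin{equation}\label{eq:csck}
 |\Delta F|\le aT+|\bar s|,\qquad\Delta\vph=n-T.
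\end{equation}

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity}-estimate}

\begin{prop}\label{prop:C0}
We have $|F|+|\vph|\le C$.
\end{prop}

\begin{proof}
Following \cite{Liu26b}, consider $G=\sqrt{1+F^2}-(a+1)\vph\ge|F|+|\vph|$. By
\eqref{eq:csck}, $\Delta G\ge T-C_1$ for a uniform constant $C_1>0$. By
\eqref{eq:entropybound} and the inequality $|F|e^F\le Fe^F+1$, we have
$\int G\MA(\vph)\le C$.

Put $\lambda=2/\alpha\ge1$, $h=-\lambda G$ and $w=P(h)$. Then
$\tr\om_h=T-\lambda\Delta G\le\lambda C_1$. So $0\le\om_h\le\lambda C_1\homg$ on
the contact set $\{w=h\}$, and (P3) gives
\[
 \MA(w)\le(\lambda C_1)^n\,\one_{\{w=h\}}\MA(\vph).
\]
Lemma~\ref{lem:envelope} yields $\sup w\ge-C$ and $\int e^{2G}d\mu\le C$. Thus the
density $\MA(w)/\mu\le Ce^F\le Ce^G$ is bounded in $L^2(\mu)$. By Ko{\l}odziej's
estimate $w\ge-C$, and therefore $\lambda G\le-w\le C$.
\end{proof}

\subsection{The integral Laplacian estimate}

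\begin{prop}\label{prop:Lp}
For every $p\ge1$ we have $\int T^{p+1}\,\homg^n\le C_p$, with $C_p$ independent
of $t$.
\end{prop}

\begin{proof}
Locally, $\om_t$ is the restriction of a fixed hermitian metric on an open subset
of $\BC^N$. Curvature decreases in holomorphic subbundles, so the bisectional
curvature of $\om_t$ is bounded above uniformly in $t$. The Chern--Lu inequality
(see \cite[\S7]{Rub14}) then gives
\[
 T\Delta\log T\ge\langle\Ric(\homg),\om\rangle-CT^2.
\]
Let $S$ be the closed positive form $n(n-1)\,\om\w\homg^{n-2}$, with $S=0$ if
$n=1$. Every real $(1,1)$-form $\beta$ satisfies
$\beta\w S=(T\tr\beta-\langle\beta,\om\rangle)\,\homg^n$. In particular
\begin{equation}\label{eq:S}
 0\le\beta\w S\le T\tr\beta\ \homg^n\qquad\text{if }\beta\ge0.
\end{equation}
Taking $\beta=\ddc F$ in the identity and using \eqref{eq:csck}, we get
\[
 T\Delta\log T\ \homg^n\ge\ddc F\w S-C_2(T^2+T)\,\homg^n.
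\]
Put $Q=pF+b\vph$ with $b=pa+C_2+1$, and $h=\log T-Q$. By \eqref{eq:S} we have
$\ddc\vph\w S\le\homg\w S\le nT\homg^n$. Together with \eqref{eq:csck}, this gives
\begin{equation}\label{eq:pointwise}
 T\Delta h\ \homg^n\ge\tfrac1p\,\ddc Q\w S+(T^2-C_3T)\,\homg^n,
\end{equation}
where $C_3$ depends on $p$ but not on $t$.

Multiply \eqref{eq:pointwise} by $e^{ph}/T=e^{(p-1)h-Q}$ and integrate. The
left-hand side becomes $-pJ$, where
$J=\int e^{ph}\tr(dh\w d^ch)\,\homg^n\ge0$. On the right-hand side, we integrate by
parts, complete the square and use \eqref{eq:S}:
\begin{align*}
 \int e^{(p-1)h-Q}\,\ddc Q\w S
 &=\int e^{(p-1)h-Q}\,\big(dQ-(p-1)\,dh\big)\w d^cQ\w S\\
 &\ge-\frac{(p-1)^2}4\int e^{(p-1)h-Q}\,dh\w d^ch\w S\ \ge\ -p^2J.
\end{align*}
It follows that $\int e^{ph}(T-C_3)\,\homg^n\le0$. By Proposition~\ref{prop:C0},
$e^{ph}=T^pe^{-pQ}$ is uniformly comparable to $T^p$. Hence
$\int T^{p+1}\homg^n\le C\int T^p\,\homg^n$, and H\"older's inequality concludes
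the proof.
\end{proof}

\subsection{Passing to the limit}
We use Chen--Cheng's interior estimate (Proposition~6.1 in the arXiv version of
\cite{CC21a}, followed by Evans--Krylov and Schauder theory; see also the appendix
of \cite{PT24}). Let $\homg$ be a K\"ahler metric of constant scalar curvature
$\bar s$ on a ball of $\BC^n$, and let $\om_e$ be the Euclidean metric. Suppose
that $|\bar s|$ and the $L^p$-norms of $\tr_{\homg}\om_e$ and $\tr_{\om_e}\homg$
are bounded, for some $p$ large enough in terms of $n$. Then on any smaller ball
one has $C^{-1}\om_e\le\homg\le C\om_e$, together with bounds on all derivatives of
$\homg$. The constants depend only on these data and on the order of the
derivative.

\begin{proof}[Proof of Theorem~\ref{C}\,(ii)]
In a relatively compact product chart, $\om_t$ and $\mu_t$ are uniformly comparable
to the Euclidean metric and volume. By Proposition~\ref{prop:C0}, the ratio
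$\homg_t^n/\om_t^n$ is bounded above and below there by positive constants. In
particular $\tr_{\om_t}\homg_t\le CT^{n-1}$. By Proposition~\ref{prop:Lp}, the
interior estimate applies uniformly in $t$. As $\vph_t$ is uniformly bounded, all
its derivatives along the fibres are locally uniformly bounded.

Let $t_k\to0$. By the Arzel\`a--Ascoli theorem, \eqref{eq:entropybound} and
Theorem~\ref{thm:compact}, a subsequence of $(\vph_k)$ converges smoothly and
strongly to a bounded $\om_0$-psh function $\vph_0$. On $X_0^\reg$, the form
$\om_0+\ddc\vph_0$ is a K\"ahler metric with scalar curvature
$\lim\bar s_k=\bar s_0$. So it is a singular cscK metric.

Finally, let $u\in\CE^1(X_0,\om_0)$ satisfy $\M_0(u)<\infty$. Along a further
subsequence, take $u_k$ as in Proposition~\ref{prop:recovery}. Since $\vph_k$
minimizes $\M_k$, Theorem~\ref{thm:compact}\,(iii) gives
\[
 \M_0(\vph_0)\le\liminf_k\M_k(\vph_k)\le\lim_k\M_k(u_k)=\M_0(u).\qedhere
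\]
\end{proof}

\end{document}
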